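\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\w}{\mathbf w}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\W}{\mathcal W}

\title{Well-posedness in the energy space for fractional Zakharov-Kuznetsov equations in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the equation $\partial_tu-\partial_x(-\Delta)^{a/2}u=\partial_xu^2$ on the plane for $1\le a<2$. Local well-posedness in $H^s(\R^2)$ is shown above an explicit exponent. This exponent is $3/4$ for the two-dimensional Benjamin-Ono equation ($a=1$) and tends to the Zakharov-Kuznetsov exponent $-1/4$ as $a\to2$. We deduce global well-posedness in the energy space for $a>7/6$, where $a>5/3$ was known, and in $L^2(\R^2)$ for $a>9/5$.
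\end{abstract}
\maketitle

\section{Introduction}
Let $1\le a<2$. This paper concerns the fractional Zakharov-Kuznetsov equation
\begin{equation}\label{eq}
\begin{split}
\partial_tu-\partial_x(-\Delta)^{a/2}u&=\partial_xu^2\quad\text{in }(-T,T)\times\R^2,\\
u(0,\cdot)&=u_0\in H^s(\R^2),
\end{split}
\end{equation}
for a real function $u$ of $t$ and $\x=(x,y)$. For $a=1$ it is the two-dimensional Benjamin-Ono equation, Shrira's model \cite{Sh} for long waves in a shear flow, see also \cite{RRY}. The limiting case $a=2$ is the Zakharov-Kuznetsov equation.

The mass and the energy
\[
\int u^2\,d\x,\qquad \frac12\int|(-\Delta)^{a/4}u|^2\,d\x+\frac13\int u^3\,d\x
\]
are constant in time, so the energy space is $H^{a/2}(\R^2)$. The symmetry $u\mapsto\lambda^au(\lambda^{1+a}t,\lambda\x)$ singles out the critical exponent $1-a$. For $a>1$ the two conserved quantities bound the $H^{a/2}$-norm. Global well-posedness in the energy space is then a question about the local theory.

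Define
\[
s_a=\begin{cases}\frac74-a,&1\le a\le\frac54,\\[2pt]
\frac18\big(\sqrt{4a^2-76a+145}-2a-1\big),&\frac54\le a\le2.\end{cases}
\]
In the second range, $s_a$ is the root in $[-\frac14,\frac12]$ of $(1+s)(1+4s)=(2-a)(5+2s)$. The exponent decreases in $a$, and $s_1=\frac34$, $s_{5/4}=\frac12$, $s_{9/5}=0$, $s_2=-\frac14$.

\begin{thm}\label{thm:main}
Let $1\le a<2$ and $s>s_a$. Then \eqref{eq} is locally well-posed in $H^s(\R^2)$. More precisely, for $R>0$ there is $T>0$ such that real data $u_0\in H^\infty$ with $\|u_0\|_{H^s}<R$ have smooth solutions on $[-T,T]$. The solution map extends uniquely to a continuous map from this ball of $H^s$ to $C([-T,T];H^s)$. The extension is Lipschitz if both distances are measured in $H^{-1/2}$.
\end{thm}

For $s\ge0$ the limits solve \eqref{eq} in the sense of distributions. Since $a/2>s_a$ exactly when $a>7/6$, the conservation laws give the following.

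\begin{cor}\label{cor}
If $\frac76<a<2$, then \eqref{eq} is globally well-posed for real data of any size in the energy space $H^{a/2}(\R^2)$, and in $H^s(\R^2)$ for all $s\ge a/2$. If $\frac95<a<2$, the same holds for all $s\ge0$.
\end{cor}

Our argument does not reach the energy space for $1\le a\le7/6$, and we do not claim that $s_a$ is optimal.

\subsection*{Previous results}
The energy method gives local well-posedness for $s>2$. For $a=1$, Hickman, Linares, Ria\~no, Rogers and Wright \cite{HLRRW} reached $s>5/3$ by Strichartz estimates. They also showed that the flow map is not $C^2$ on any $H^s$, which rules out a contraction argument. Schippa \cite{Sc} obtained $s>\frac52-a$ for $1\le a<2$, which includes the energy space for $a>5/3$. Theorem \ref{thm:main} lowers his exponent for every $a$, and from $3/2$ to $3/4$ for $a=1$. Maximal function estimates have recently been applied to fractional dispersive equations in \cite{Max}. We do not use that approach, and our comparisons of exponents refer to \cite{Sc}.

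For $a=2$ the problem is semilinear. Kinoshita \cite{Ki} treated $s>-1/4$ in dimension two, and Herr and Kinoshita \cite{HK} treated all subcritical exponents in higher dimensions.

\subsection*{Strategy of proof}
The starting point is the idea of \cite{Ki,HK}: near the resonant set the three characteristic surfaces are mostly transversal, so the nonlinear Loomis-Whitney inequality \cite{BCW,BHT,KS} applies. Two obstacles arise for $a<2$.

First, \cite{Ki,HK} handle the loss of transversality by Whitney decompositions adapted to explicit polynomials. No such formulas are available here. We use a double Cauchy-Schwarz argument in the manner of Koch and Steinerberger \cite{KS}, which reduces the inequality to the volume of a triple intersection. This volume can still be estimated when transversality fails, provided the contact is of second order. We show that this is the case at resonant triples.

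Second, the equation is quasilinear. As in \cite{KT,IKT,Sc}, a wave of frequency $N$ can be treated as free only for a short time $1/M_N$. Adding up the estimates on these intervals costs a factor $M_N$. We also cut space into strips and prove that two transversal nonlinear waves essentially meet only once. This reduces the cost to $M_N^{1/2}$. The tool is a version of Kato's smoothing estimate \cite{Ka} along Lipschitz curves, with a weight defined by maximizing over such curves.

The summation is related to the passage from Kakeya to restriction estimates in \cite{BCT}, to the Lipschitz tubes in \cite{Gu}, and to the bilinear estimates obtained from virial identities in \cite{PV,IT}. High modulations are measured globally in time, as in \cite{MV}.

\subsection*{Outline of the paper}
Section \ref{sec:pre} contains notation, transversal estimates and the function spaces. In Section \ref{sec:key} we state the key trilinear estimate and reduce it to two propositions. These are proved in Sections \ref{sec:cell} and \ref{sec:sum}. Section \ref{sec:wp} gives the proofs of Theorem \ref{thm:main} and Corollary \ref{cor}. The computations on the symbol are in the appendix.

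\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $\zeta=(\xi,\eta)$, $\varphi(\zeta)=\xi|\zeta|^a$ and $U(t)=e^{it\varphi(D)}$. Then \eqref{eq} reads $\partial_tu=i\varphi(D)u+\partial_xu^2$, and
\begin{equation}\label{speed}
|\zeta|^a\le\partial_\xi\varphi(\zeta)\le3|\zeta|^a.
\end{equation}
The letters $N,N',K$ denote dyadic numbers $\ge1$. Fix an even $\psi\in C_0^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$. Set $P_1=\psi(|D|)$ and $P_N=\psi(|D|/N)-\psi(2|D|/N)$ for $N\ge2$. The modulation is $|\tau-\varphi(\zeta)|$. The operator $Q_{\le L}$ has symbol $\psi((\tau-\varphi(\zeta))/L)$, and $Q_L=Q_{\le L}-Q_{\le L/2}$.

Put $\beta=4s_a+3a-5$. Then $\beta=2-a$ for $a\le\frac54$, and
\begin{equation}\label{beta}
\beta=\frac{(2-a)(2-s_a)}{1+s_a}=\frac{(1+4s_a)(2-s_a)}{5+2s_a}\qquad\text{for }a\ge\tfrac54.
\end{equation}
In all cases $2-a\le\beta\le1$ and $s_a+\frac{a-1}2\ge\frac14$. We fix $\sigma\in(s_a,1)$ and set
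\[
\e=\frac{\sigma-s_a}{100},\qquad M_N=N^{\beta+2\e},\qquad \rho_N=\frac{N^a}{M_N}\ge N^{-2\e}.
\]
The letter $\theta$ denotes a positive number depending on $a$ and $\sigma$, which may decrease from line to line.

Let $c_0$ be a small absolute constant. Let $\chi\ge0$ be an even Schwartz function with Fourier support in $[-c_0,c_0]$ and $\int\chi^3=1$. By Poisson summation, $\sum_{k\in\Z}\chi^p(\cdot-k)$ is constant for $p=2,3,4$, and equals $1$ for $p=3$. Let $\kappa(t,z)$ be the multiple of $(\chi*\LR{\cdot}^{-4})(t)\,(\chi*\LR{\cdot}^{-2})(z)$ with integral one. Then $\kappa\sim\LR t^{-4}\LR z^{-2}$ and $\kappa*\kappa\sim\kappa$. Define
\[
\kappa_{L,r}(t,z)=Lr^{-1}\kappa(Lt,z/r),\qquad\kappa_N=\kappa_{M_N,\rho_N}.
\]
If $G$ is the convolution of a positive measure with $\kappa_{L,r}$, then
\begin{equation}\label{slow}
G(t',z')\lesssim\LR{L(t-t')}^4\LR{(z-z')/r}^2G(t,z).
\end{equation}

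\subsection{Transversal estimates}
\begin{lem}\label{lem:LW}
Let $f_j\ge0$ be supported in $A_j\subset\R^3$, with $\|f_j\|_{L^2}\le1$. Then
\begin{align}
\int(f_1*f_2)f_3&\le\sup_{\lambda\in A_3}|A_1\cap(\lambda-A_2)|^{1/2},\label{CS}\\
\int(f_1*f_2)f_3&\le\sup_{p\in A_1,\,q\in A_2}|A_3\cap(p+A_2)\cap(q+A_1)|^{1/2}.\label{LW}
\end{align}
\end{lem}
\begin{proof}
The first bound is the Cauchy-Schwarz inequality. For the second, write
\[
\int_{A_3}(f_1*f_2)^2=\int_Sf_1(p)f_2(q)\cdot f_1(\lambda-q)f_2(\lambda-p)\,dp\,dq\,d\lambda,
\]
where $S$ is given by $\lambda\in A_3$, $\ p,\lambda-q\in A_1$ and $q,\lambda-p\in A_2$. The map $(p,q,\lambda)\mapsto(\lambda-q,\lambda-p,\lambda)$ preserves $S$ and the measure, and exchanges the two products. So the integral is at most $\int_Sf_1(p)^2f_2(q)^2$. Now integrate in $\lambda$ first.
\end{proof}

For neighborhoods of three transversal surfaces, \eqref{LW} is the nonlinear Loomis-Whitney inequality. The next lemma allows second order contact.

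\begin{lem}\label{lem:sub}
Let $B\subset\R^2$ be a disc of radius at most $1$, and let $\Phi,\Psi\in C^2(4B)$. Assume that $|\nabla\Phi-n|\le|n|/10$ on $4B$ for a vector $n$ with $|n|\sim1$. Put $X=\nabla^\perp\Phi\cdot\nabla$. If $|X\Psi|\gtrsim1$ on $4B$, or if $|X^2\Psi|\gtrsim1$ on $4B$, then for all intervals $I,I'$
\[
|\{\zeta\in B:\Phi(\zeta)\in I,\ \Psi(\zeta)\in I'\}|\lesssim|I||I'|^{1/2}.
\]
\end{lem}
\begin{proof}
A level set of $\Phi$ is a graph over $n^\perp$ with slope at most $1/9$. Its part in $B$ therefore lies on one integral curve of $X$ inside $4B$, of parameter length $O(1)$. On this curve the set where $\Psi\in I'$ has measure $O(|I'|^{1/2})$. The coarea formula concludes the proof.
\end{proof}

Near the axis $\xi=0$ we will rescale $\xi$. For $0\le\delta\le1$ let
\[
\varphi_\delta(\zeta)=\xi(\delta^2\xi^2+\eta^2)^{a/2},\qquad v=\nabla\varphi_\delta,\qquad H_\zeta=\nabla^2\varphi_\delta(\zeta),
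\]
at points with $\delta^2\xi^2+\eta^2\ne0$. The field $v$ is even and does not vanish, and $H$ is odd. Homogeneity gives $\zeta\cdot v=(a+1)\varphi_\delta$ and $H_\zeta\zeta=av(\zeta)$.

\begin{lem}\label{lem:geo}
Let $0\le\delta\le1$ and $\zeta_1+\zeta_2+\zeta_3=0$.
\begin{enumerate}
\item[(i)] The vectors $v(\zeta_j)$ are not all equal.
\item[(ii)] Suppose that $\sum\varphi_\delta(\zeta_j)=0$, that not all $\xi_j$ vanish, and that $v(\zeta_j)=v_*+r_je$ with $|e|=1$ and $r_j\in\R$. Then at least one of the numbers $p_j=(r_{j+1}-r_{j+2})H_{\zeta_j}(e^\perp,e^\perp)$ is nonzero. Indices are taken modulo $3$.
\item[(iii)] If $\zeta+\zeta'\ne0$, then $v(\zeta)\ne v(\zeta')$ or $H_\zeta+H_{\zeta'}\ne0$.
\item[(iv)] Let $\xi\ne0$, $\omega\ne0$, $\omega\cdot v(\zeta)=0$ and $H_\zeta(\omega,\omega)=0$. Then $H_\zeta\omega=0$ and $(\omega\cdot\nabla)^3\varphi_\delta(\zeta)\ne0$.
\end{enumerate}
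\end{lem}

The proof is in the appendix. Set $\mu=2^{-20}$. By (i) and compactness we can fix $0<c_1\le2^{-12}$ such that
\begin{equation}\label{sep}
\max_{i,j}|\nabla\varphi(\zeta_i)-\nabla\varphi(\zeta_j)|\ge8c_1N^a\quad\text{if }\textstyle\sum\zeta_j=0\text{ and }\mu N/4\le|\zeta_j|\le4N.
\end{equation}
A constant $c_2\ll c_1$ will be fixed in Lemma \ref{lem:kato}.

\subsection{Function spaces}
For a unit vector $e$ let
\[
m[f](t,z)=\int_{e\cdot\x=z}|f(t,\x)|^2\,d\mathcal H^1(\x).
\]
Functions of $(t,z)$ are identified with functions of $(t,\x)$ through $z=e\cdot\x$. For a compact interval $J$, let $\W(J)$ be the set of bounded continuous $W\ge0$ on $\R^2$ such that
\[
\int_\R W(t,\gamma(t))\,dt\le1\quad\text{for all Lipschitz $\gamma$ with $\gamma'\in J$ a.e.}
\]
If $W\in\W(J)$ and $J$ contains a number $v_0$ with $|v_0|\lesssim Lr$, then
\begin{equation}\label{Wsup}
W*\kappa_{L,r}\lesssim L.
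\end{equation}
Indeed, $\kappa_{L,r}(t,z)\lesssim Lr^{-1}\LR{(z-v_0t)/r}^{-2}$, and we integrate along lines of slope $v_0$.

For $N\ge2$ and $N/4\le|\zeta_0|\le4N$ put
\[
P_{\zeta_0}=\psi\Big(\frac{|D-\zeta_0|}{c_2N}\Big),\qquad J(\zeta_0,e)=-e\cdot\nabla\varphi(\zeta_0)+[-c_1N^a,c_1N^a].
\]
Define
\[
\|f\|_{S_N}^2=\sup_{\zeta_0,\,e}\ \sup_{W\in\W(J(\zeta_0,e))}\iint(W*\kappa_N)\,m[P_{\zeta_0}f]\,dt\,dz,\qquad\|f\|_{S_1}=0.
\]
By \eqref{Wsup},
\begin{equation}\label{Striv}
\|f\|_{S_N}\lesssim M_N^{1/2}\|f\|_{L^2}.
\end{equation}
The space $Y_N$ consists of the functions on $\R^3$ with Fourier support in $N/4\le|\zeta|\le4N$ (in $|\zeta|\le4$ if $N=1$) and finite norm
\[
\|f\|_{Y_N}=\|f\|_{L^\infty_tL^2_\x}+\|f\|_{L^2}+\|f\|_{S_N}+\sup_{L\ge2M_N}L^{1/2}\|\mathbf 1_{|\tau-\varphi|\ge L}\widehat f\|_{L^2}.
\]
The larger norm $\|f\|_{Z_N}$ is defined in the same way, with the supremum over $L\ge M_N$. Both norms are invariant under complex conjugation and spatial translations. Hence spatial convolution with an integrable kernel is bounded in both. This applies to $N^{-1}\nabla$ and to smooth frequency cutoffs at scale $N$.

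\section{The key trilinear estimate}\label{sec:key}
For $K\le N$, set $\Lambda=\min(K,N^{2\e})$ if $a\le\frac54$, and $\Lambda=1$ if $a>\frac54$.

\begin{thm}\label{thm:key}
Let $u_j\in Y_{N_j}$ for $j=1,2,3$, and let $N=\max N_j$, $K=\min N_j$.
\begin{enumerate}
\item[(a)] If $N_2=N$ and $N_3=K\le\mu N$, then
\[
\|u_2u_3\|_{L^2}\lesssim K^{1/2}N^{-a/2}\Lambda^{1/2}(\log N)^3\,\|u_2\|_{Y_N}\|u_3\|_{Y_K}.
\]
\item[(b)] For any order of the $N_j$,
\[
\Big|\int N_1^{-1}\partial_xu_1\,u_2u_3\,dt\,d\x\Big|\lesssim N^{-\theta}\min\big(K^{\sigma-1},N^{\sigma-\frac12}K^{-\frac12}\big)\prod_j\|u_j\|_{Y_{N_j}}.
\]
\item[(c)] Let $N_1/4\le N_2\le4N_1$ and $N_3\le\mu N_2$. Let $u_1$ have modulation in $[L,2L]$, where $L\ge M_{N_1}$. Then
\[
\Big|\int\partial_xu_1\,u_2u_3\,dt\,d\x\Big|\lesssim N^{-\theta}K^\sigma L^{1/2}\|u_1\|_{L^2}\|u_2\|_{Y_{N_2}}\|u_3\|_{Y_{N_3}}.
\]
\end{enumerate}
\end{thm}

\subsection{Reductions}
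The first ingredient will be applied on a single space-time cell.

\begin{prop}\label{prop:cell}
Let $f_j\ge0$ be supported in $\{N_j/8\le|\zeta|\le8N_j,\ |\tau-\varphi(\zeta)|\le L_j\}$, where $L_j\ge M>0$. Let $N=\max N_j$, $K=\min N_j$ and $\Theta=\max_j|\xi_j|/N_j$. Then
\[
\int_{\sum(\tau_j,\zeta_j)=0}\Theta\prod_jf_j(\tau_j,\zeta_j)\lesssim N^{\frac{2-3a}4}(KM)^{-\frac14}\prod_jL_j^{1/2}\|f_j\|_{L^2}.
\]
\end{prop}

Given $N$ and $e$, put $M=M_N$, $\rho=\rho_N$ and
\[
\chi_k(t,\x)=\chi(Mt-k_1)\chi(e\cdot\x/\rho-k_2),\qquad k\in\Z^2.
\]
Let $N'\le N$ and $\|f\|_{Y_{N'}}\le1$. We write $f^{2M}=Q_{\le2M}f$, and $f^L=Q_Lf$ for $L=4M,8M,\dots$. Since $N^a/\rho=M$, the function $\chi_kf^L$ has modulation $O(L)$. The numbers $\alpha_k(f^L)=L^{1/2}\|\chi_kf^L\|_{L^2}$ satisfy
\begin{equation}\label{alpha}
\sup_k\alpha_k(f^L)\lesssim1,\qquad\sum_k\alpha_k(f^L)^2\lesssim\begin{cases}M,&L=2M,\\1,&L\ge4M.\end{cases}
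\end{equation}
For $L=2M$ this uses the $L^\infty_tL^2_\x$-norm and the $L^2$-norm. For $L\ge4M$ it uses the last term of the $Y_{N'}$-norm.

The second ingredient sums over the cells.

\begin{prop}\label{prop:sum}
Let $N$ be large, $\mu N\le N'\le N$ and $K\le N$. Let $\|f\|_{Y_{N'}}\le1$ and $\|g\|_{Y_K}\le1$. Assume that
\begin{equation}\label{trans}
|e\cdot(\nabla\varphi(\zeta)-\nabla\varphi(\zeta'))|\ge4c_1N^a
\end{equation}
for all spatial frequencies $\zeta$ of $f$ and $\zeta'$ of $g$. Then, for all $L,L'$,
\[
\sum_k\alpha_k(f^L)^2\alpha_k(g^{L'})^2\lesssim\Lambda(\log N)^2.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Normalize the norms on the right to be one, and $L^{1/2}\|u_1\|_{L^2}=1$ in (c). By Bernstein's inequality we may assume that $N$ is large. A part of a normalized function with modulation $\gtrsim N^{20}$ has $L^2$-norm $O(N^{-10})$. It contributes $O(N^{-5})$, again by Bernstein's inequality. So each factor splits into $O(\log N)$ pieces $u_j^{L_j}$.

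(a) Take $e=(1,0)$. Then \eqref{trans} holds by \eqref{speed}, and multiplication by $\chi_k$ does not change the $\eta$-support. We apply \eqref{CS}. The variable $\eta$ ranges over an interval of length $O(K)$, and \eqref{speed} bounds the range of $\xi$. This gives
\[
\|\chi_ku_2^{L_2}\cdot\chi_ku_3^{L_3}\|_{L^2}\lesssim K^{1/2}N^{-a/2}\alpha_k(u_2^{L_2})\alpha_k(u_3^{L_3}).
\]
Square, sum in $k$, and use Proposition \ref{prop:sum}.

(b) If $K\le N^{1/10}$, part (a) gives the bound $K^{1/2}N^{-a/2+2\e}$. This suffices because $a\ge1$ and $\sigma+\frac{a-1}2>\frac14$.

Let $K>N^{1/10}$. If $K\le\mu N$, the factors of highest and lowest frequency satisfy \eqref{trans} with $e=(1,0)$. Otherwise we split each factor smoothly into $O(1)$ pieces with small frequency supports. By \eqref{sep}, every interacting triple then contains a pair satisfying \eqref{trans} for some $e$.

Since $\sum\chi_k^3=1$, we have $\sum\chi_k^2\partial_x\chi_k=0$. Hence
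\[
\int\partial_xu_1^{L_1}\,u_2^{L_2}u_3^{L_3}=\sum_k\int\partial_x(\chi_ku_1^{L_1})\,(\chi_ku_2^{L_2})(\chi_ku_3^{L_3}).
\]
Multiplication by $\chi_k$ moves spatial frequencies by at most $c_0/\rho\ll K$. Therefore Proposition \ref{prop:cell} yields
\begin{equation}\label{cells}
\Big|\int N_1^{-1}\partial_xu_1^{L_1}\,u_2^{L_2}u_3^{L_3}\Big|\lesssim N^{\frac{2-3a}4}(KM)^{-\frac14}\sum_k\prod_j\alpha_k(u_j^{L_j}).
\end{equation}
We use Proposition \ref{prop:sum} for the transversal pair and \eqref{alpha} for the remaining factor. The sum in $k$ is then $O(M^{1/2}N^\e\log N)$. As $2-3a+\beta=4s_a-3$, the integral in (b) is $O(N^{s_a-\frac34+2\e}K^{-\frac14})$. Finally,
\[
N^{s_a-\frac34}K^{-\frac14}\le\min\big(K^{s_a-1},N^{s_a-\frac12}K^{-\frac12}\big),\qquad N^{s_a-\sigma}\le K^{s_a-\sigma}\le N^{-10\e},
\]
which proves (b).

(c) Put $A=N^{2-a}$. By (a), the integral is bounded by
\begin{equation}\label{c1}
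(AK/M)^{1/2}\Lambda^{1/2}(\log N)^3\le K^{1/2}N^{-\e}\Lambda^{1/2}(\log N)^3.
\end{equation}
If $a\le\frac54$, then $\sigma>\frac12$ and $\Lambda^{1/2}\le K^{\sigma-1/2}N^{2\e(1-\sigma)}$, so we are done. The bound \eqref{c1} also settles the case $K=1$.

Let $a>\frac54$ and $K\ge2$. Then $\rho\ge1$, so \eqref{cells} applies with $e=(1,0)$ and with $u_1$ as a single piece. Now $\sum_k\alpha_k(u_1)^2\lesssim1$. Proposition \ref{prop:sum} for $u_2,u_3$ gives the second bound $(A^3/(KM))^{1/4}(\log N)^3$. Take the geometric mean of the two bounds, with weight $\vartheta=(4s_a+1)/3\in[0,1]$ on the first. Up to logarithms, it equals
\[
K^{s_a}A^{\frac{3-\vartheta}4}M^{-\frac{1+\vartheta}4}=K^{s_a}N^{-\frac{\e(1+\vartheta)}2},
\]
by \eqref{beta} and $\frac{3-\vartheta}{1+\vartheta}=\frac{2-s_a}{1+s_a}$.
\end{proof}

\section{Proof of the key trilinear estimate: a single cell}\label{sec:cell}
Here we prove Proposition \ref{prop:cell}. By scaling and symmetry, let $N_1=1\ge N_2\ge N_3=\nu$ and $\|f_j\|_{L^2}=1$. We may assume $N_2\sim1$, since otherwise the integral vanishes.

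Split the integral into the regions $4\delta<\Theta\le8\delta$, where $\delta=1,\frac12,\frac14,\dots$. On each region substitute $(\tau,\xi)\mapsto(\delta\tau,\delta\xi)$. This turns $\varphi$ into $\varphi_\delta$ and divides $L_j$ and $M$ by $\delta$. We will prove for $\varphi_\delta$, uniformly in $\delta$ and $L_j\ge M>0$, that
\begin{equation}\label{goal}
I:=\int_{4\le\Theta\le8}f_1f_2f_3\lesssim(\nu M)^{-1/4}(L_1L_2L_3)^{1/2}.
\end{equation}
Undoing the substitution multiplies this bound by $\delta\cdot\delta^{1/4}\cdot\delta^{-3/2}$. The weight $\Theta$ gives another factor $\delta$. The resulting factors $\delta^{3/4}$ are summable, so \eqref{goal} suffices.

The points $(\delta,\zeta_j/N_j)$ lie in the compact set
\[
\mathcal D=\{0\le\delta\le1,\ |\xi|\le8,\ \tfrac18\le(\delta^2\xi^2+\eta^2)^{1/2}\le8\},
\]
near which $\varphi_\delta(\zeta)$ is smooth in all variables. By \eqref{CS}, $I\lesssim\nu\min_jL_j^{1/2}$. This gives \eqref{goal} if $M\ge\nu$, so we assume $M\le\nu$.

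Put $\Omega=\sum\varphi_\delta(\zeta_j)$. On the support of the integrand, $\max L_j\gtrsim|\Omega|$. Since $f_j\ge0$, we may localize freely. Below, $A_j$ denotes the localized slab that supports $f_j$.

\subsection{Case 1: $\nu$ is small}
Fix $(\delta_0,\zeta_0),(\delta_0,\omega_0)\in\mathcal D$ such that the first components of $\zeta_0$ and $\omega_0$ are not both zero. We find $r>0$ such that \eqref{goal} holds under the restrictions
\[
\nu\le r,\qquad|\delta-\delta_0|\le r,\qquad|\zeta_1-\zeta_0|\le r,\qquad|\zeta_3/\nu-\omega_0|\le r.
\]
For small $\nu$, the condition $\Theta\ge4$ forces $\max(|\xi_1|,|\xi_3|/\nu)\gtrsim1$. Compactness then gives \eqref{goal} for all $\nu$ below some $\nu_0>0$. We write $v_0,H_0$ for the values at $(\delta_0,\zeta_0)$, and $o(1)$ refers to $r\to0$.

\emph{Suppose that $\omega_0\cdot v_0\ne0$.} Then $\Omega=-\nu(\omega_0\cdot v_0+o(1))$, so $\max L_j\gtrsim\nu$. If the maximum is $L_2$, apply \eqref{CS} to the pair $f_1,f_3$. Their velocities differ by $v_0+o(1)$, so
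\[
I^2\lesssim\nu L_1L_3\lesssim L_1L_2L_3.
\]
This suffices because $\nu M\le1$. The case of $L_1$ is the same.

If the maximum is $L_3$, almost orthogonality lets us restrict $\zeta_1$ to a disc of radius $\nu$. For fixed $\zeta_3$, the derivative of $\varphi_\delta(\zeta_1+\zeta_3)-\varphi_\delta(\zeta_1)$ in the direction $\zeta_0$ is
\[
\nu\big(H_0(\omega_0,\zeta_0)+o(1)\big)=\nu\big(a\,\omega_0\cdot v_0+o(1)\big).
\]
So \eqref{CS} for $f_1,f_2$ gives $I^2\lesssim L_1L_2\lesssim\nu^{-1}L_1L_2L_3$. This suffices because $M\le\nu$.

\emph{Suppose that $\omega_0\cdot v_0=0$.} The first component of $\zeta_0$ is not zero. Otherwise $v_0$ would be parallel to $(1,0)$, and the first component of $\omega_0$ would vanish too. By \eqref{LW}, it suffices to show
\begin{equation}\label{vol}
|(-A_2)\cap(p+A_3)\cap(q+A_1)|\lesssim(\nu M)^{-1/2}L_1L_2L_3\qquad(p\in A_1,\ q\in A_3).
\end{equation}
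Let $\zeta_p$ and $\nu\omega$ be the spatial parts of $p$ and $q$. Since $\varphi_\delta$ is odd, the three sets are slabs around vertical translates of the graphs of $\varphi_\delta(\zeta)$, $\varphi_\delta(\zeta-\zeta_p)$ and $\varphi_\delta(\zeta-\nu\omega)$. The variable $\zeta$ lies in the disc $B$ with center $\zeta_p+\nu\omega_0$ and radius $\nu r$.

Cover each slab by $O(L_j/M)$ slabs of thickness $M$. On an intersection of three thin slabs, the functions
\[
\Phi(\zeta)=\varphi_\delta(\zeta)-\varphi_\delta(\zeta-\zeta_p),\qquad\Psi(\zeta)=\nu^{-1}\big(\varphi_\delta(\zeta)-\varphi_\delta(\zeta-\nu\omega)\big)
\]
lie in intervals of lengths $O(M)$ and $O(M/\nu)$. On $4B$ we have
\[
\nabla\Phi=v_0+o(1),\quad\nabla^2\Phi=O(1+\nu^{a-1})=O(1),\quad\nabla\Psi=H_0\omega_0+o(1),
\]
and $\nabla^2\Psi=(\omega_0\cdot\nabla)\nabla^2\varphi_{\delta_0}(\zeta_0)+o(1)$. The vector $v_0^\perp$ is parallel to $\omega_0$.

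If $H_0(\omega_0,\omega_0)\ne0$, then $|X\Psi|\gtrsim1$. Otherwise Lemma \ref{lem:geo}(iv) gives $\nabla\Psi=o(1)$, and hence
\[
|X^2\Psi|=|\nabla^2\Psi(v_0^\perp,v_0^\perp)|+o(1)\gtrsim1.
\]
By Lemma \ref{lem:sub}, each intersection of thin slabs has volume $O(M^2(M/\nu)^{1/2})$. There are $O(L_1L_2L_3/M^3)$ of them, which proves \eqref{vol}.

\subsection{Case 2: $\nu\ge\nu_0$}
By compactness, we may work in a small neighborhood of a point $(\delta_0,\zeta_1^0,\zeta_2^0,\zeta_3^0)$ with $\sum\zeta_j^0=0$ and not all $\xi_j^0$ zero. Let $v_j,H_j$ be the gradients and Hessians there.

\emph{Suppose that $\Omega\ne0$ at this point.} Then $L_k\gtrsim1$ for some $k$. Let $i,j$ be the other indices, with $L_i\le L_j$. By Lemma \ref{lem:geo}(iii), the function $\zeta\mapsto\varphi_\delta(\zeta)+\varphi_\delta(-\zeta_k-\zeta)$ has a directional derivative of order one or two that is bounded below. So \eqref{CS} gives
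\[
I^2\lesssim L_iL_j^{1/2}\lesssim M^{-1/2}L_1L_2L_3.
\]

\emph{Suppose that $\Omega=0$ at this point.} If the points $v_j$ lie on a line, take $r_j,e,p_j$ as in Lemma \ref{lem:geo}(ii). Not all $p_j$ vanish, so we can order the indices as $i,j,k$ with $p_i+p_j-p_k\ne0$. If the $v_j$ do not lie on a line, take any order.

We apply \eqref{LW} to the sets $A_i,A_j,-A_k$. The triple intersection consists of slabs around three graphs $\tau=g_l(\zeta)$ over a small disc about $-\zeta_k^0$. Up to $o(1)$, the gradient of $g_l$ is $v_l$, and the Hessians of $g_i,g_j,g_k$ are $H_i,H_j,-H_k$.

By Lemma \ref{lem:geo}(i), some difference $\Phi$ of two of the $g_l$ has nonzero gradient. If the $v_l$ are not on a line, let $\Psi$ be the difference of another pair. Then $|X\Psi|\gtrsim1$. If they are on a line, let
\[
\Psi=\sum_l(r_{l+1}-r_{l+2})g_l.
\]
Then $\nabla\Psi=o(1)$, and $X^2\Psi$ is a nonzero multiple of $p_i+p_j-p_k$, up to $o(1)$.

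In both cases $\Phi$ and $\Psi$ are combinations of the $g_l$ whose coefficients sum to zero. On an intersection of slabs of thickness $M$ they therefore lie in intervals of length $O(M)$. As in Case 1, Lemma \ref{lem:sub} gives $I^2\lesssim M^{5/2}L_1L_2L_3/M^3$. This proves \eqref{goal} and Proposition \ref{prop:cell}.\qed

\section{Proof of the key trilinear estimate: summation over cells}\label{sec:sum}
Let $k_r(z)=r^{-1}\LR{z/r}^{-2}$. Convolution with $k_r$ is taken in $z$ only. Note that $k_r\le(r'/r)k_{r'}$ for $r\le r'$.

\begin{lem}\label{lem:const}
Let $h$ have spatial frequencies $O(K)$. Then $m[h]\lesssim m[h]*k_{1/K}$. If $r\gtrsim1/K$ and $Lr\gtrsim K^a$, then
\[
m[Q_{\le L}h]*k_r\lesssim m[h]*\kappa_{L,r}.
\]
\end{lem}
\begin{proof}
The function $h$ is reproduced by convolution in the direction $e$ with a Schwartz kernel at scale $1/K$. This gives the first claim.

The symbol $e^{it\varphi(\zeta)}\psi(|\zeta|/CK)$ is bounded, and its gradient is $O(r\LR{Lt})$. So the multiplier has norm $O(\LR{Lt})$ on $L^2$ with the weight $\LR{(e\cdot\x-z)/r}^2$. By duality, the same holds for the reciprocal weight. Now write
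\[
Q_{\le L}h(t)=\int L\check\psi(L(t-t'))U(t-t')h(t')\,dt'
\]
and use the Minkowski and Cauchy-Schwarz inequalities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
If $L\ge4M$ or $L'\ge4M$, the claim follows from \eqref{alpha}. So let $L=L'=2M$.

After a smooth partition into $O(1)$ pieces, we may assume $f=P_{\zeta_0}f$ for a frequency $\zeta_0$ of $f$. Let $J=J(\zeta_0,e)$. If $K\ge2$, we do the same for $g$ and get an interval $J'$. If $K=1$, we take $J'=\{-e\cdot\nabla\varphi(\zeta')\}$ for some frequency $\zeta'$ of $g$. By \eqref{trans},
\[
\operatorname{dist}(J,J')\ge2c_1N^a,\qquad J'\subset[-CK^a,CK^a].
\]

\emph{Step 1.} Lemma \ref{lem:const} and \eqref{slow} give
\[
\alpha_k(f^{2M})^2\lesssim\rho\,(m[f]*\kappa_N)(k_1/M,k_2\rho),
\]
and the same holds for $g$. By \eqref{slow}, the sum in $k$ is comparable to an integral. Since $M\rho=N^a$ and $\kappa_N*\kappa_N\sim\kappa_N$, it remains to prove
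\begin{equation}\label{kak}
\iint W\,m[g]\,dt\,dz\lesssim\Lambda(\log N)^2,\qquad\text{where }W=N^a\,m[f]*\kappa_N.
\end{equation}
The function $W$ is continuous, and the $L^\infty_tL^2_\x$-bound for $f$ gives $W\lesssim M$.

\emph{Step 2.} We claim that $W/C\in\W(J')$. Let $\Gamma$ be a curve with $\Gamma'\in J'$. A curve with derivative in $J$ spends time $O(\rho/N^a)$ within distance $\rho$ of $\Gamma$. Hence a fixed multiple of
\[
W_\Gamma(t,z)=N^a\rho^{-1}\big(1-|z-\Gamma(t)|/\rho\big)_+
\]
belongs to $\W(J)$. By \eqref{slow} and $\kappa_N\sim\kappa_{N'}$,
\[
\int W(t,\Gamma(t))\,dt\lesssim\iint W_\Gamma\,(m[f]*\kappa_{N'})\lesssim\|f\|_{S_{N'}}^2\lesssim1.
\]

\emph{Step 3.} If $h$ has frequencies $O(K)$, then
\begin{equation}\label{res}
\iint W\,m[h]\lesssim\Lambda\iint W\,(m[h]*k_{\rho_K}).
\end{equation}
Indeed, if $\rho_K\le\rho_N$, then $W\lesssim W*k_{\rho_K}$ by \eqref{slow}. This covers the case $a>\frac54$. Otherwise $N^{-2\e}\le\rho_N<\rho_K\le1$. Then we have both
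\[
W\lesssim W*k_{\rho_N}\le N^{2\e}\,W*k_{\rho_K}\quad\text{and}\quad m[h]\lesssim m[h]*k_{1/K}\le K\,m[h]*k_{\rho_K},
\]
and \eqref{res} follows. Together with Lemma \ref{lem:const}, it gives
\begin{equation}\label{res2}
\iint W\,m[Q_{\le L}h]\lesssim\Lambda\iint(W*\kappa_{L,\rho_K})\,m[h]\qquad(L\ge M_K).
\end{equation}

\emph{Step 4.} Write $g$ as the sum of $Q_{\le2M_K}g$, of $O(\log N)$ pieces $Q_Lg$ with $L=4M_K,8M_K,\dots$, and of a remainder with modulation at least $2M$.

The remainder has squared $L^2$-norm $O(1/M)$. It contributes $O(1)$ to \eqref{kak} because $W\lesssim M$. A piece $Q_Lg=Q_{\le2L}Q_Lg$ contributes $O(\Lambda L\|Q_Lg\|_{L^2}^2)=O(\Lambda)$, by \eqref{res2}, Step 2 and \eqref{Wsup}. By \eqref{res2}, the first piece contributes at most
\[
C\Lambda\iint(W*\kappa_K)\,m[g].
\]
For $K\ge2$ this is $O(\Lambda\|g\|_{S_K}^2)$ by Step 2. For $K=1$ it is $O(\Lambda\|g\|_{L^2}^2)$ by \eqref{Wsup}. The triangle inequality in $L^2(W\,dt\,d\x)$ now gives \eqref{kak}.
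\end{proof}

\section{Proof of the main results}\label{sec:wp}
\subsection{Local smoothing along Lipschitz curves}
\begin{lem}\label{lem:kato}
Let $N$ be large, $N/4\le|\zeta_0|\le4N$ and $W\in\W(J(\zeta_0,e))$. There is a function $b(t,z)$ with $0\le b\le1$ and $|\partial_zb|\lesssim\rho_N^{-1}$ which has the following properties.
\begin{enumerate}
\item[(i)] Let $f\in C^1([0,T];L^2)$ have frequencies in $|\zeta-\zeta_0|\le2c_2N$, and let $\partial_tf=i\varphi(D)f+F$. Then
\[
\int_0^T\!\!\int(W*\kappa_N)|f|^2\le2\|f(0)\|_{L^2}^2+4\Big|\operatorname{Re}\int_0^T\!\!\int F\,b\bar f\Big|.
\]
\item[(ii)] If $f$ has frequencies in $N/2\le|\zeta|\le2N$, then $\|bf\|_{Y_N}\lesssim\|f\|_{Z_N}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $J(\zeta_0,e)=[v_-,v_+]$, with midpoint $v_0$. Define
\[
b_0(t,z)=\sup_{\gamma'\in[v_-,v_+]}\int_t^\infty W(t',z+\gamma(t')-\gamma(t))\,dt',\qquad b=b_0*\kappa_N.
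\]
The function $b_0$ is lower semicontinuous with values in $[0,1]$. This gives the bounds on $b$.

(i) Curves that start with a straight segment show that, for $h>0$,
\[
b_0(t,z)\ge\int_0^hW(t+t',z+v_\pm t')\,dt'+b_0(t+h,z+v_\pm h).
\]
Hence the distributions $n_\pm=-(\partial_t+v_\pm\partial_z)b_0$ are positive measures with $n_\pm\ge W$. Put
\[
G=-(\partial_t+v_0\partial_z)b=\tfrac12(n_++n_-)*\kappa_N\ge W*\kappa_N.
\]
Since $n_--n_+=2c_1N^a\partial_zb_0$, we have $c_1N^a|\partial_zb|\le G$. By \eqref{slow},
\begin{equation}\label{bdiff}
|b(t,z)-b(t,z')|\le\frac{C|z-z'|}{c_1N^a}\LR{(z-z')/\rho_N}^2\,G(t,z)^{1/2}G(t,z')^{1/2}.
\end{equation}
Let $r(\zeta)$ be the remainder in the first order Taylor expansion of $\varphi$ at $\zeta_0$, multiplied by $\psi(|\zeta-\zeta_0|/(2c_2N))$. Then
\[
\frac d{dt}\int b|f|^2=-\int G|f|^2+\int i[b,r(D)]f\cdot\bar f+2\operatorname{Re}\int F\,b\bar f.
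\]
The symbol $r$ is a bump of height $O(c_2^2N^{a+1})$ at scale $c_2N$. For large $N$ we have $c_2N\rho_N\ge1$, and so
\[
\int|\check r(\x)|\,|\x|\LR{\x/\rho_N}^2\,d\x\le Cc_2N^a.
\]
By \eqref{bdiff} and Young's inequality, the commutator term is at most $C(c_2/c_1)\int G|f|^2$, with $C$ independent of $c_2$. We fix $c_2$ so that $Cc_2/c_1\le\frac12$, and integrate in time.

(ii) The bounds in $L^\infty_tL^2_\x$ and $L^2$ are clear. The Fourier support of $b$ lies in $|\tau|\le c_0M_N$, $|\zeta|\le c_0/\rho_N$. So $bf$ has frequencies in $N/4\le|\zeta|\le4N$, and multiplication by $b$ changes the modulation by at most $M_N$. For $L\ge2M_N$, the part of $bf$ with modulation $\ge L$ thus depends only on the part of $f$ with modulation $\ge L/2\ge M_N$. This bounds the last term of the norm.

For any center $\zeta_1$ we have $|P_{\zeta_1}(bf)|\le|P_{\zeta_1}f|+|[P_{\zeta_1},b]f|$. The commutator has norm $O((N\rho_N)^{-1})$ on $L^2$. Since $M_N^{1/2}\le N\rho_N$, the bound in $S_N$ follows from \eqref{Wsup}.
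\end{proof}

\subsection{The dyadic estimate}
For $0<T\le1$ and a function $w$ on $[0,T]\times\R^2$ put
\[
[w]_N=\sup_{0<T'\le T}\|\mathbf 1_{[0,T']}P_Nw\|_{Z_N}.
\]
Suppose that $\partial_tf=i\varphi(D)f+F$ on $I=[t_1,t_2]$. Taking Fourier transforms gives
\begin{equation}\label{mod}
|\tau-\varphi(\zeta)|\,|\widehat{\mathbf 1_If}|\lesssim|\widehat{\mathbf 1_IF}|+|\mathcal F_\x f(t_1)|+|\mathcal F_\x f(t_2)|.
\end{equation}
If $f$ has frequency $N$ and $|I|\le1$, then \eqref{mod} and \eqref{Striv} yield
\begin{equation}\label{short}
\|\mathbf 1_If\|_{Z_N}\lesssim(1+M_N|I|)^{1/2}\|f\|_{L^\infty_IL^2}+\|F\|_{L^1_IL^2}.
\end{equation}
In particular, $[w]_N$ is finite and decays rapidly in $N$ for smooth solutions.

\begin{prop}\label{prop:dy}
Let $V,w\in C^1([0,T];H^\infty)$ be real, with $\partial_tw=i\varphi(D)w+\partial_x(Vw)$. Then
\begin{equation}\label{dy}
[w]_N\lesssim\|P_Nw(0)\|_{L^2}+T^\theta\Big(\sup_KK^\sigma[V]_K\Big)\sum_{N'}\Big(\frac N{N'}\Big)^{\frac12}\max(N,N')^{-\theta}[w]_{N'}.
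\end{equation}
If $V=w$, the sum can be restricted to $N'>\mu N/4$.
\end{prop}
\begin{proof}
Call the last term $R_N$. Fix $T'\le T$ and cut off $V$ and $w$ to $[0,T']$.

Every dyadic trilinear term below is also bounded by $TN_{\max}^C$ times the $L^\infty_tL^2_\x$-norms of its factors, where $N_{\max}$ is its largest frequency. A geometric mean therefore turns a gain $N_{\max}^{-\theta}$ into $T^\theta N_{\max}^{-\theta}$, with a smaller $\theta$. We use this without further comment.

Put $V_{\rm lo}=\sum_{K\le\mu N/4}P_KV$, $V_{\rm hi}=V-V_{\rm lo}$ and $\tilde w=\sum_{N/4\le N'\le4N}P_{N'}w$. Then
\[
P_N(Vw)=P_N(V_{\rm lo}\tilde w)+P_N(V_{\rm hi}w).
\]
If $V=w$, we use $P_N(w^2)=2P_N(V_{\rm lo}\tilde w)+P_N(V_{\rm hi}^2)$ instead. This gives the restriction on $N'$.

\emph{Step 1: high frequencies of $V$.} Let $K>\mu N/4$. The product $P_KV\,P_{N'}w$ contributes only if $K\sim\max(N,N')$. The smallest of the three frequencies is then comparable to $\min(N,N')$. We integrate by parts and use the second bound in Theorem \ref{thm:key}(b). This gives
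\begin{equation}\label{hi}
\Big|\int\partial_xP_N(V_{\rm hi}w)\,g\Big|\lesssim R_N\|g\|_{Y_N}.
\end{equation}

\emph{Step 2: energy and local smoothing.} Let either $P=P_N$ and $b=1$, or $P=P_{\zeta_0}P_N$ and $b$ as in Lemma \ref{lem:kato}. Put $f=Pw$. For $K\le\mu N/4$ write $V_K=P_KV$. Since $V_K$ is real,
\[
\operatorname{Re}\int\partial_xP(V_K\tilde w)\,b\bar f=\frac12\int\partial_xV_K\,f\,b\bar f-\frac12\int\partial_xb\,V_K|f|^2+\operatorname{Re}\int\partial_x\big([P,V_K]\tilde w\big)\,b\bar f.
\]
We claim that each term is bounded by
\begin{equation}\label{lo}
CN^{-\theta}K^\sigma[V]_K[w]_N\sum_{N/4\le N'\le4N}[w]_{N'}.
\end{equation}
For the first term this follows from the first bound in Theorem \ref{thm:key}(b) and Lemma \ref{lem:kato}(ii). For the second, Theorem \ref{thm:key}(a) gives the constant $\rho_N^{-1}K^{1/2}N^{-a/2+2\e}\lesssim N^{-\theta}K^\sigma$.

For the third term, let $p$ be the kernel of $P$. Then $\int|\x'||p(\x')|\,d\x'\lesssim N^{-1}$, and
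\[
[P,V_K]\tilde w(\x)=-\int_0^1\!\!\int p(\x')\,\x'\cdot\nabla V_K(\x-h\x')\,\tilde w(\x-\x')\,d\x'\,dh.
\]
We apply $\partial_x$ by the product rule. Both resulting terms have the form in Theorem \ref{thm:key}(b), with translates of $K^{-1}\nabla V_K$ and $\tilde w$ as factors. Their coefficients are $O(K^2/N)$ and $O(K)$. This proves \eqref{lo}.

The sum in $K$ costs a factor $\log N$. Together with \eqref{hi} we obtain
\[
\Big|\operatorname{Re}\int\partial_xP(Vw)\,b\bar f\Big|\lesssim R_N[w]_N.
\]
The case $b=1$ bounds $\|P_Nw(T')\|_{L^2}$, and Lemma \ref{lem:kato}(i) bounds the $S_N$-seminorm. For bounded $N$ we use \eqref{Striv} instead of the lemma. Since $T'$ is arbitrary, the first three terms of the $Z_N$-norm are
\[
\lesssim\|P_Nw(0)\|_{L^2}+(R_N[w]_N)^{1/2}.
\]

\emph{Step 3: high modulations.} Let $L\ge M_N$. Let $g$ have frequencies in the support of $P_N$, modulation in $[L,2L]$, and $\|g\|_{L^2}=L^{-1/2}$. Then $\|g\|_{Y_N}\lesssim1$ by \eqref{Striv} and Bernstein's inequality in time. By \eqref{hi} and Theorem \ref{thm:key}(c),
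\[
\Big|\int\partial_xP_N(Vw)\,g\Big|\lesssim R_N.
\]
We use duality in \eqref{mod} and sum over dyadic ranges of the modulation. The last term of the $Z_N$-norm is thus $O(\|P_Nw\|_{L^\infty_tL^2_\x}+R_N)$. Altogether,
\[
[w]_N\lesssim\|P_Nw(0)\|_{L^2}+(R_N[w]_N)^{1/2}+R_N,
\]
which implies \eqref{dy}.
\end{proof}

\subsection{Well-posedness}
We use the classical smooth theory \cite{Ka75}. A real datum in $H^\infty$ has a unique maximal solution, continuous with values in $H^\infty$, and this solution continues as long as its $H^3$-norm is bounded. By the symmetry $(t,\x)\mapsto(-t,-\x)$ it suffices to consider positive times.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\sigma\in(s_a,1)$ with $\sigma\le s$. Let $u$ be a smooth solution with $\|u_0\|_{H^\sigma}\le R$. Let $A(T)^2=\sum_NN^{2\sigma}[u]_N^2$, computed on $[0,T]$.

Let $(d_N)$ be positive weights with $2^{-1/2}\le d_{2N}/d_N\le2^{\max(s,3)+1}$. Then $d_N(N/N')^{1/2}\lesssim d_{N'}$ for $N'>\mu N/4$. The matrix $\max(N,N')^{-\theta}$ is Hilbert-Schmidt. So Proposition \ref{prop:dy} with $V=w=u$ gives
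\begin{equation}\label{ap}
\|d_N[u]_N\|_{\ell^2}\lesssim\big\|d_N\|P_Nu_0\|_{L^2}\big\|_{\ell^2}+T^\theta A(T)\|d_N[u]_N\|_{\ell^2}.
\end{equation}
In particular $A(T)\le C_0R+C_0T^\theta A(T)^2$.

By \eqref{short} we have $A(h)\le C_1R+o(1)$ and $A(T+h)\le C_1A(T)+o(1)$ as $h\to0$. This holds uniformly on compact subintervals of the interval of existence, with $C_1$ independent of $u$. We may take $C_0,C_1\ge1$. If $A(T)\le2C_0R$, then $A(T+h)\le3C_0C_1R$ for small $h$. The quadratic inequality improves this to $2C_0R$ as long as $T+h\le T_0$, for a suitable $T_0=T_0(R,s,\sigma,a)$. Advancing in small steps, we obtain $A(T)\le2C_0R$ for $T\le T_0$.

After decreasing $T_0$, \eqref{ap} gives
\begin{equation}\label{env}
\sum_Nd_N^2\sup_{t\le T}\|P_Nu(t)\|_{L^2}^2\lesssim\sum_Nd_N^2\|P_Nu_0\|_{L^2}^2\qquad(T\le T_0).
\end{equation}
The choice $d_N=N^3$ shows that $u$ exists on $[0,T_0]$.

Let $u,u'$ be two such solutions. Apply Proposition \ref{prop:dy} with $w=u-u'$ and $V=u+u'$. Multiply by $N^{-1/2}$ and take the $\ell^2$-norm. After decreasing $T_0$ again, we find
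\begin{equation}\label{lip}
\|u-u'\|_{C([0,T_0];H^{-1/2})}\lesssim\|u_0-u_0'\|_{H^{-1/2}}.
\end{equation}

We conclude as in \cite{KT}. Let $u_0^n$ be smooth data in the ball that converge in $H^s$. There are $\lambda_N\nearrow\infty$ with $\lambda_{2N}\le2\lambda_N$ such that, for $d_N=\lambda_NN^s$, the right side of \eqref{env} is bounded in $n$. So the high frequencies of the solutions are small in $C([0,T_0];H^s)$, uniformly in $n$. By \eqref{lip}, the solutions form a Cauchy sequence in this space, and the limit depends only on $\lim u_0^n$.

This defines the extension, which inherits \eqref{lip}. Given any convergent sequence of data, approximate each datum and its solution by smooth ones. The convergence just proved then gives continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For fixed $s$, the time $T_0$ depends only on the $H^\sigma$-norm of the datum. If $a>\frac76$, take $\sigma=a/2$. Mass and energy are continuous on $H^{a/2}$, so the limit solutions conserve them. The Gagliardo-Nirenberg inequality gives
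\[
\|u\|_{L^3}^3\lesssim\|u\|_{\dot H^{a/2}}^{2/a}\|u\|_{L^2}^{3-2/a}.
\]
As $2/a<2$, the $H^{a/2}$-norm stays bounded. The local result can therefore be iterated with a fixed time step. If $a>\frac95$, take $\sigma=0$ and use the mass alone.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:geo}}
For $\delta>0$ we have $\varphi_\delta(\xi,\eta)=\delta^{-1}\varphi(\delta\xi,\eta)$, and the claims are invariant under this change of variables. So it suffices to treat $\delta=1$ and $\delta=0$. For $\w=(w_1,w_2)\ne0$ let $h_\w(\zeta)=H_\zeta(\w,\w)$.

Let $\delta=1$ and $|\w|=1$. Write $\zeta=p\w+q\w^\perp$, so that $\xi=w_1p-w_2q$. Then
\[
h_\w=a|\zeta|^{a-4}\Big(w_1\big((a+1)p^3+3pq^2\big)-w_2q\big((a-1)p^2+q^2\big)\Big),
\]
and
\[
\frac d{dt}\,\frac{(a+1)t^3+3t}{(a-1)t^2+1}=\frac{(a^2-1)t^4+6t^2+3}{((a-1)t^2+1)^2}>0.
\]
This proves the following fact.
\begin{enumerate}
\item[($*$)] For $\delta=1$, the function $h_\w$ vanishes on at most one line through the origin. If $w_1=0$, this line is $\xi=0$. If $w_1\ne0$, then $\nabla h_\w\ne0$ on it.
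\end{enumerate}
For $\delta=0$ we have
\[
v=(|\eta|^a,\,a\xi\eta|\eta|^{a-2}),\qquad\det H_\zeta=-a^2|\eta|^{2a-2}\ne0,\qquad h_\w=a|\eta|^{a-2}w_2\big(2w_1\eta+(a-1)w_2\xi\big).
\]

(i) Three nonzero reals of equal modulus cannot sum to zero. For $\delta=0$ this shows that already the first components of the $v(\zeta_j)$ are not all equal.

For $\delta=1$ we have $v=|\zeta|^{a-2}((1+a)\xi^2+\eta^2,\,a\xi\eta)$. A prescribed slope of $v$ is a nontrivial quadratic equation, so it occurs on at most two lines. If the $v(\zeta_j)$ were equal, two of the $\zeta_j$, and hence all three, would be parallel. They would also have equal length, which is impossible.

(ii) No two of the $\zeta_j$ are parallel. Otherwise $\zeta_j=t_j\omega$ with $\sum t_j=0$ and $t_j\ne0$, so that $\sum|t_j|^at_j\ne0$. Resonance would force $\varphi_\delta(\omega)=0$, and all $\xi_j$ would vanish.

Let $\w=e^\perp$. By (i), at most one of the differences $r_{j+1}-r_{j+2}$ is zero. So it suffices to show that $h_\w$ vanishes on at most one line. For $\delta=1$ this is ($*$).

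For $\delta=0$ we have $w_2\ne0$, since the first components of the $v(\zeta_j)$ are not all equal. The formula for $h_\w$ then leaves only the case $a=1$, $w_1=0$. In that case the numbers $\xi_j\operatorname{sgn}\eta_j$ are equal. A sum of three signs is not zero, so $\sum\xi_j=0$ forces all $\xi_j$ to vanish. This is excluded.

(iii) Suppose that $v(\zeta)=v(\zeta')$ and $H_\zeta=-H_{\zeta'}$. The vector $\w=\zeta+\zeta'\ne0$ satisfies $H_\zeta\w=av(\zeta)-av(\zeta')=0$. This is impossible for $\delta=0$. For $\delta=1$, ($*$) shows that $\zeta$ and $\zeta'$ are parallel. Equality of the velocities then gives $\zeta'=\zeta$. But then $H_\zeta\w=2av(\zeta)\ne0$.

(iv) Since $\zeta\cdot v=(a+1)\varphi_\delta\ne0$, the vectors $\zeta$ and $\omega$ form a basis. We have $H_\zeta(\omega,\zeta)=a\,\omega\cdot v=0$ and $H_\zeta(\omega,\omega)=0$. Hence $H_\zeta\omega=0$, which excludes $\delta=0$. As $\xi\ne0$, ($*$) gives $\nabla h_\omega(\zeta)\ne0$. This gradient is orthogonal to $\zeta$, so $\omega\cdot\nabla h_\omega(\zeta)\ne0$.\qed

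\end{document}
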